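\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Fun}{Fun}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Ctors}{\cC^{\mathrm{tors}}}
\newcommand{\Cloc}{\cC^{\mathrm{loc}}}
\newcommand{\Ccomp}{\cC^{\mathrm{comp}}}

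\begin{document}

\title{Local duality from a single telescope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the abstract local duality theorem of Barthel, Heard, and Valenzuela. Given a set $\cK$ of compact objects, we add up their evaluation maps, take the cofiber, and form the telescope of its tensor powers. Local cohomology and local homology are defined by this telescope, and its finite stages form a Koszul system. The theorem then comes down to the fact that two consecutive maps in a cofiber sequence compose to zero. None of the functors is obtained from an existence theorem, and ind-categories are not needed. The set $\cK$ may be infinite and the unit need not be compact.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Motivation and main goals}

Greenlees and May \cite{GM92} explained Grothendieck's local duality through a local homology theory, which is right adjoint to local cohomology on the derived category of a ring. Building on \cite{HPS97,DG02}, Barthel, Heard, and Valenzuela \cite{BHV18} formulated this adjunction for a set of compact objects in a symmetric monoidal stable $\infty$-category. Their abstract local duality theorem applies to modules, comodules, stacks, and spectra alike.

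The usual proof has three steps. One shows that a local cohomology functor exists, then that it is smashing, and finally that its value on the unit is a filtered colimit of compact torsion objects. The goal of this paper is to replace the three steps by one formula, and to deduce the whole theorem from that formula.

\subsection*{Outline of the paper}

Let $(\cC,\otimes,A)$ be a presentably symmetric monoidal stable $\infty$-category, with internal Hom $[-,-]$ and duality functor $D=[-,A]$. If $\cC$ is compactly generated by dualizable objects and $\cK$ is a set of compact objects, then $(\cC,\cK)$ is called a \emph{local duality context}. It determines subcategories of torsion, local, and complete objects; see Definition~\ref{def:cats}.

\begin{thm}[Abstract local duality, \cite{BHV18}]\label{thm:intro}
In a local duality context $(\cC,\cK)$, the inclusion of the torsion objects has a right adjoint $\Gamma$ and the inclusion of the complete objects has a left adjoint $\Lambda$. These functors restrict to inverse symmetric monoidal equivalences between the two subcategories, and
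\[
[\Gamma X,Y]\simeq[X,\Lambda Y]
\]
naturally in $X,Y\in\cC$. Moreover, for some filtered system $(\Kos_s)_s$ of compact torsion objects,
\[
\Gamma X\simeq\colim_s \Kos_s\otimes X
\qquad\text{and}\qquad
\Lambda X\simeq\lim\nolimits_s D\Kos_s\otimes X.
\]
\end{thm}

Section~\ref{sec:duality} proves this, together with the further assertions of the detailed version \cite[Thm.~2.21]{BHV18}. The formula is
\[
F=\operatorname{cofib}\Big(\bigoplus_{K\in\cK}DK\otimes K\xrightarrow{\ \ev\ }A\Big),
\qquad
e=\fib\big(A\to\colim_n F^{\otimes n}\big),
\]
and we put $\Gamma=e\otimes-$ and $\Lambda=[e,-]$. With these definitions $\Gamma$ is visibly smashing and left adjoint to $\Lambda$. To see that they are the right functors, the one point to check is that $DK$ annihilates the telescope for each $K\in\cK$. It does so because $DK\to DK\otimes F$ is adjoint to the null composite $DK\otimes K\to A\to F$. Truncating the sum and the telescope gives the Koszul system.

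In Section~\ref{sec:modules} we note that the formula commutes with base change, and we specialize to modules and comodules.

\subsection*{Comparison with the literature}

In \cite{BHV18}, most of the theorem is quoted from Hovey, Palmieri, and Strickland \cite[Thm.~3.3.5]{HPS97}, and the Koszul system comes from identifying the torsion objects with an ind-category. The argument of \cite{HPS97} follows Miller \cite{Mil92}: it builds a cellular approximation of every object and afterwards shows that the result is smashing. One can trade the cellular construction for Brown representability or the adjoint functor theorem, but the other two steps remain. See \cite{BF11} and \cite[Lem.~4.12]{Ken25} for triangulated treatments, and \cite[Sec.~4]{NPR24} for a more general version based on atomic objects and internal left adjoints.

The closest earlier argument is that of Mathew, Naumann, and Noel \cite[Secs.~2--3]{MNN17}. For a single dualizable algebra $R$, they describe localization by dualizing the Adams tower of $R$. When $\cK=\{K\}$ and $R=[K,K]$, that dual tower is our telescope, so for one object Proposition~\ref{prop:key} is in substance theirs. We make two changes.
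\begin{enumerate}
\item We start from evaluation maps instead of the unit of an algebra. These can be summed over an arbitrary set, and the argument never asks that the sum be dualizable or carry a multiplication. One countable telescope therefore handles every $\cK$.
\item We use the telescope to define all four functors of the theory. No prior construction of Bousfield localizations or right adjoints is required, and the cobar construction does not appear.
\end{enumerate}
The telescope can also be viewed as a stable form of Milnor's infinite join \cite{Mil56}. The passage from a cofiber sequence of idempotents to torsion and completion functors is a familiar one; see \cite{Ric97,HPS97,Gre01,BF11} and \cite[Sec.~2]{BS24}. We carry it out in full below, by applying one elementary lemma twice. Our contribution is the proof, and we claim none of the statements about $\Gamma$ and $\Lambda$ as new.

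\subsection*{Conventions and terminology}

As in \cite{BHV18}, a \emph{stable category} is a presentable stable symmetric monoidal $\infty$-category whose tensor product preserves colimits in each variable. We write $\Hom$ for mapping spectra. Subcategories are full and closed under equivalence. A \emph{localizing ideal} is a stable subcategory closed under colimits and under tensoring with arbitrary objects. For $\cU\subseteq\cC$, the subcategory $\cU^\perp$ consists of those $Y$ with $\Hom(T,Y)=0$ for all $T\in\cU$.

An object $K$ is \emph{dualizable} if the canonical map $DK\otimes Y\to[K,Y]$ is an equivalence for all $Y$. Dualizable objects form a thick subcategory which contains $A$ and is closed under $\otimes$ and $D$, and the canonical map is also an equivalence if $K$ is arbitrary and $Y$ is dualizable \cite[Thm.~A.2.5]{HPS97}.

Two more general facts are used, only to say that the subcategories in the theorem are again stable categories and that the equivalence is symmetric monoidal.
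\begin{enumerate}
\item[(P)] The kernel of a colimit-preserving functor between presentable stable $\infty$-categories is presentable \cite[Prop.~5.5.3.13]{HTT}.
\item[(M)] A functor $Q\colon\cC\to\cD$ with a fully faithful left or right adjoint exhibits $\cD$ as $\cC[W^{-1}]$, where $W$ is the class of maps inverted by $Q$; this is \cite[Prop.~5.2.7.12]{HTT} and its dual. If $W$ is stable under tensoring with objects of $\cC$, then $\cD$ inherits a symmetric monoidal structure for which $Q$ is the universal symmetric monoidal functor inverting $W$ \cite[Prop.~4.1.7.4]{HA}.
\end{enumerate}

\section{Abstract local duality}\label{sec:duality}

Throughout this section, $(\cC,\otimes,A)$ is a stable category.

\subsection{Stable categories}

We begin with two standard lemmas and include their proofs. The first is the only place where generators of $\cC$ play a role.

\begin{lem}\label{lem:compact}
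Let $K$ be compact. Then $G\otimes K$ is compact for every dualizable $G$. If $\cC$ is compactly generated by dualizable objects, then $K$ is dualizable.
\end{lem}

\begin{proof}
The functor $\Hom(G\otimes K,-)\simeq\Hom(K,DG\otimes-)$ preserves colimits, which is the first claim. This functor is also $\Hom(G,[K,-])$. Letting $G$ run through compact dualizable generators shows that $[K,-]$ preserves colimits. The map $DK\otimes Y\to[K,Y]$ is an equivalence when $Y$ is one of these generators, and hence for all $Y$.
\end{proof}

\begin{lem}\label{lem:orth}
Let $\cU\subseteq\cC$, and let $U\to\Id\to V$ be a cofiber sequence of endofunctors such that $U$ takes values in $\cU$ and $V$ takes values in $\cU^\perp$. Then $U$ is right adjoint to the inclusion of $\cU$, and $V$ is left adjoint to the inclusion of $\cU^\perp$. Moreover, $\ker V=\cU$ and $\ker U=\cU^\perp$.
\end{lem}

\begin{proof}
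Let $T\in\cU$ and $Y\in\cU^\perp$. Since $\Hom(T,VX)=0=\Hom(UX,Y)$, the cofiber sequence gives the adjunctions
\[
\Hom(T,UX)\simeq\Hom(T,X),\qquad \Hom(VX,Y)\simeq\Hom(X,Y).
\]
In particular $\Hom(VT,VT)\simeq\Hom(T,VT)=0$, so $VT=0$. Conversely, $VX=0$ implies $X\simeq UX\in\cU$. The argument for $\ker U$ is dual.
\end{proof}

\subsection{The telescope}

From now on $\cK$ is a set of dualizable objects of $\cC$. By Lemma~\ref{lem:compact}, this includes every local duality context.

\begin{defn}\label{def:cats}
Let $\Ctors$ be the smallest localizing ideal containing $\cK$, and put $\Cloc=(\Ctors)^\perp$ and $\Ccomp=(\Cloc)^\perp$. Their objects are called \emph{torsion}, \emph{local}, and \emph{complete}, respectively.
\end{defn}

Sum the evaluation maps of the objects of $\cK$ and form the cofiber sequence
\begin{equation}\label{eq:F}
P=\bigoplus_{K\in\cK}DK\otimes K\xrightarrow{\ \ev\ }A\xrightarrow{\ u\ }F.
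\end{equation}
Define
\[
f=\colim\big(A\xrightarrow{\ u\ }F\xrightarrow{\ u\otimes F\ }F^{\otimes2}\xrightarrow{\ u\otimes F^{\otimes 2}\ }F^{\otimes3}\to\cdots\big),
\qquad e=\fib(A\to f).
\]

\begin{prop}\label{prop:key}
For every $X\in\cC$, the object $e\otimes X$ is torsion and the object $f\otimes X$ is local.
\end{prop}

\begin{proof}
We have $e=\colim_n e_n$, where $e_n=\fib(A\to F^{\otimes n})$ and $e_0=0$. The map $u\otimes F^{\otimes n}$ has fiber $P\otimes F^{\otimes n}$, so there are cofiber sequences
\begin{equation}\label{eq:layers}
e_n\longrightarrow e_{n+1}\longrightarrow P\otimes F^{\otimes n}.
\end{equation}
Since $P$ is torsion, so are all the $e_n$, and therefore so is $e\otimes X$.

Now let $K\in\cK$. The map $[K,u]\colon[K,A]\to[K,F]$ is adjoint to the composite
\[
DK\otimes K\xrightarrow{\ \ev\ }A\xrightarrow{\ u\ }F,
\]
which is null by \eqref{eq:F}. As $K$ is dualizable, this says that $DK\otimes u$ is null. Hence
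\[
[K,f\otimes X]\simeq\colim_n DK\otimes F^{\otimes n}\otimes X
\]
is the colimit of a sequence of null maps, and it vanishes. The objects $T$ with $[T,f\otimes X]=0$ form a localizing ideal, so they include all torsion objects. Applying $\Hom(A,-)$ shows that $f\otimes X$ is local.
\end{proof}

\subsection{Abstract local duality}

Tensoring with the cofiber sequence $e\to A\to f$, and mapping out of it, produces four exact functors
\[
\Gamma=e\otimes-,\qquad L=f\otimes-,\qquad \Lambda=[e,-],\qquad \Delta=[f,-]
\]
and two cofiber sequences
\begin{equation}\label{eq:two}
\Gamma\to\Id\to L,\qquad\qquad \Delta\to\Id\to\Lambda.
\end{equation}
For a local duality context, the next statement is \cite[Thm.~2.21]{BHV18}.

\begin{thm}[Abstract local duality]\label{thm:main}
Let $\cK$ be a set of dualizable objects in a stable category $\cC$.
\begin{enumerate}
\item The functor $\Gamma$ is right adjoint to the inclusion of $\Ctors$, while $L$ and $\Lambda$ are left adjoint to the inclusions of $\Cloc$ and $\Ccomp$. The counit and units are the maps in \eqref{eq:two}.
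\item The functors $\Gamma\simeq\Gamma A\otimes-$ and $L\simeq LA\otimes-$ are smashing, and $L\colon\cC\to\Cloc$ preserves compact objects.
\item The natural maps $\Gamma\to\Gamma\Lambda$ and $\Lambda\Gamma\to\Lambda$ are equivalences. Each of $\Ctors$, $\Cloc$, and $\Ccomp$ is a stable category, and $\Lambda$ and $\Gamma$ restrict to inverse symmetric monoidal equivalences $\Ctors\simeq\Ccomp$.
\item There are natural equivalences $[\Gamma X,Y]\simeq[X,\Lambda Y]$ and $[LX,Y]\simeq[X,\Delta Y]$. In particular, $\Lambda Y\simeq[\Gamma A,Y]$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (4) is the adjunction between tensor product and internal Hom.

(1) By Proposition~\ref{prop:key}, Lemma~\ref{lem:orth} applies to the first sequence in \eqref{eq:two} with $\cU=\Ctors$. This gives the claims about $\Gamma$ and $L$, as well as $\ker L=\Ctors$ and $\ker\Gamma=\Cloc$. For $T$ torsion and $Y$ local, it follows that
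\[
\Hom(T,\Delta X)\simeq\Hom(LT,X)=0,\qquad
\Hom(Y,\Lambda X)\simeq\Hom(\Gamma Y,X)=0.
\]
So $\Delta X$ is local and $\Lambda X$ is complete, and the lemma applies to the second sequence with $\cU=\Cloc$. This gives the claim about $\Lambda$, as well as
\begin{equation}\label{eq:ker}
\ker\Gamma=\Cloc=\ker\Lambda.
\end{equation}

(2) Both functors are smashing by definition. In particular $\Cloc=\ker\Gamma$ is a localizing ideal. If $X$ is compact, then the functor $\Hom(LX,-)\simeq\Hom(X,-)$ on $\Cloc$ thus preserves colimits.

(3) The fiber of $\Gamma\to\Gamma\Lambda$ is $\Gamma\Delta$, and the cofiber of $\Lambda\Gamma\to\Lambda$ is $\Lambda L$. Both vanish by \eqref{eq:ker}. For $T$ torsion and $Z$ complete we obtain natural equivalences $T\simeq\Gamma T\simeq\Gamma\Lambda T$ and $Z\simeq\Lambda Z\simeq\Lambda\Gamma Z$, so $\Ctors\simeq\Ccomp$.

It remains to record the structure on these categories. All three are presentable, by (P) and the equivalence just proved. The functor $L$ inverts exactly the maps with torsion cofiber, and by \eqref{eq:ker} each of $\Gamma$ and $\Lambda$ inverts exactly the maps with local cofiber. Both classes are stable under tensoring, so (M) provides the symmetric monoidal structures. Since $\Gamma$ and $\Lambda$ have the same universal property, the equivalence $\Ctors\simeq\Ccomp$, which carries $\Gamma$ to $\Lambda$, is symmetric monoidal. On the localizing ideals $\Ctors$ and $\Cloc$ the product is that of $\cC$, with units $e$ and $f$, so it preserves colimits in each variable. The same then holds for $\Ccomp$.
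\end{proof}

\subsection{Koszul systems}

For a finite subset $S\subseteq\cK$, let $P_S\to A\to F_S$ be the sequence \eqref{eq:F} with the sum restricted to $S$, and put
\[
\Kos_{S,n}=\fib(A\to F_S^{\otimes n}).
\]
The sequence of tensor powers is functorial in the map $A\to F_S$. These objects therefore form a diagram indexed by the directed poset of pairs $(S,n)$.

\begin{prop}\label{prop:koszul}
Each $\Kos_{S,n}$ is torsion and dualizable, and it is compact if the objects of $\cK$ are compact. There are natural equivalences
\[
\Gamma X\simeq\colim_{S,n}\Kos_{S,n}\otimes X,\qquad
\Lambda X\simeq\lim\nolimits_{S,n}D\Kos_{S,n}\otimes X.
\]
\end{prop}

\begin{proof}
The objects $P_S$ and $F_S$ are dualizable. By \eqref{eq:layers}, $\Kos_{S,n}$ is a finite extension of the objects $DK\otimes K\otimes F_S^{\otimes i}$ with $K\in S$ and $i<n$. These are torsion and dualizable, and by Lemma~\ref{lem:compact} they are compact when $K$ is.

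We have $F\simeq\colim_S F_S$ under $A$. Tensor powers commute with filtered colimits, so $f\simeq\colim_{S,n}F_S^{\otimes n}$ under $A$, and hence $e\simeq\colim_{S,n}\Kos_{S,n}$. Substituting this into $e\otimes X$ and $[e,X]$ gives the two formulas.
\end{proof}

Theorem~\ref{thm:intro} now follows from Lemma~\ref{lem:compact}, Theorem~\ref{thm:main}, and Proposition~\ref{prop:koszul}.

\begin{rem}
Compact generation by dualizable objects belongs to the definition of a local duality context in \cite[Sec.~2.3]{BHV18}, although the introduction of that paper does not mention it. Compactness of the objects of $\cK$ would not be enough by itself. Consider the category of arrows of spectra with the pointwise smash product, and the compact object $K=(0\to S^0)$. The local objects are the arrows with zero target, the complete ones are the equivalences, and $\Lambda K=(S^0\xrightarrow{=}S^0)$. On the other hand, every limit of objects of the form $M\otimes K$ has zero source, so the limit formula for $\Lambda$ fails.
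\end{rem}

\section{Modules and comodules}\label{sec:modules}

The formula for $e$ also gives a direct proof of compatibility with base change; compare \cite[Thm.~6.3]{BF11}.

\begin{cor}\label{cor:base}
Let $\Phi\colon\cC\to\cC'$ be a colimit-preserving symmetric monoidal functor of stable categories, and let $\cK$ be a set of dualizable objects of $\cC$. Then $\Phi\Gamma_{\cK}\simeq\Gamma_{\Phi\cK}\Phi$ and $\Phi L_{\cK}\simeq L_{\Phi\cK}\Phi$.
\end{cor}

\begin{proof}
The functor $\Phi$ preserves duals of dualizable objects, evaluation maps, tensor products, and colimits. It thus carries $e\to A\to f$ to the corresponding sequence for the family $(\Phi K)_{K\in\cK}$. Repetitions in this family do not affect the arguments of Section~\ref{sec:duality}.
\end{proof}

\begin{exmp}\label{ex:modules}
Let $\cC=\cD_A$ be the derived category of a commutative ring $A$, let $I=(x_1,\dots,x_r)$ be an ideal, and let $\cK$ consist of $K=\bigotimes_i\operatorname{cofib}(x_i\colon A\to A)$. Consider the stable Koszul complex
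\[
e'=\bigotimes\nolimits_i\fib\big(A\to A[x_i^{-1}]\big).
\]
Its $i$th factor is a colimit of finite extensions of shifts of $\operatorname{cofib}(x_i)$, so $e'$ is torsion. The cofiber of $e'\to A$ is a finite extension of objects of the form $A[x_i^{-1}]\otimes M$. These are annihilated by $DK$, so they are local. Hence $e'\simeq\Gamma e'\simeq\Gamma A$. Thus $\Gamma$ and $\Lambda$ are the local cohomology and local homology functors of \cite{GM92}, and Theorem~\ref{thm:main}(4) is Greenlees--May duality.
\end{exmp}

\begin{exmp}
For a flat Hopf algebroid $(A,\Psi)$, let $\mathrm{Stable}_\Psi$ be the stable category of comodules constructed in \cite[Sec.~4]{BHV18}. It comes with a colimit-preserving symmetric monoidal functor $\epsilon_*$ to $\cD_A$, which forgets the coaction. If $I$ is generated by a finite invariant regular sequence, then $A/I$ is obtained from the unit by iterated cofibers. It is therefore dualizable, and $\epsilon_*(A/I)$ is the object $K$ of Example~\ref{ex:modules}. Theorem~\ref{thm:main} gives local duality for comodules, and Corollary~\ref{cor:base} shows that the complex underlying $\Gamma M$ is the ordinary local cohomology of $\epsilon_*M$. This recovers the duality and comparison statements for comodules in \cite[Sec.~5]{BHV18}.
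\end{exmp}

\end{document}
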